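\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dimH}{\dim_H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hc}{\mathcal H^h_\infty}
\newcommand{\El}{\mathcal E}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
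\numberwithin{equation}{section}

\begin{document}

\title[Projections of random covering sets]{Zero-full laws for all projections of random covering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the orthogonal projections of a random covering set, almost surely in all directions at once. For convex generating sets, and in the plane for all connected open ones, the Hausdorff measure of each projection is zero or full according as the sum of the Hausdorff contents of the projected generating sets converges or diverges. For balls we also find the exact condition for the projections to have interior points. For arbitrary open generating sets the zero-full law holds in each fixed direction, but it need not hold in all directions simultaneously.
\end{abstract}
\maketitle
\noindent{\small{\bf AMS Subject Classification (2020)}:\ 60D05, 28A78, 28A80.}

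\section{Introduction}

Let $\xi_1,\xi_2,\dots$ be independent points drawn from the uniform distribution on $\mathbb T^d$, and let $g_1,g_2,\dots$ be sets whose diameters $\rho_n$ tend to zero. The random covering set that they generate is
\[
E=\limsup_{n\to\infty}\,(\xi_n+g_n)\subset\mathbb T^d .
\]
If the $g_n$ are measurable, then $E$ is almost surely of zero or of full Lebesgue measure, according as the sum of their volumes converges or diverges.

Both cases have been studied in detail. In the divergent case one asks whether $E=\mathbb T^d$. Shepp \cite{Shepp} gave the exact criterion for arcs on the circle, and a recent preprint of Zhou \cite{Zhou} gives it for balls in every dimension. In the convergent case one asks for the size of $E$. For arcs, the Hausdorff dimension was found by Fan and Wu \cite{FW} and the Hausdorff measures by Durand \cite{Durand}. Rectangle-like sets were treated in \cite{JJKLS,Persson}. For arbitrary open $g_n$, Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} proved that almost surely $\dimH E=\min\{d,s_0\}$, where
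\[
s_0=\inf\Bigl\{t>0:\sum_n\HH^t_\infty(g_n)<\infty\Bigr\}
\]
and $\HH^t_\infty$ is the Hausdorff content. Further results on Hausdorff measures are in \cite{FJJS,EB}.

Our subject is the orthogonal projections $\pi_VE$ onto $k$-dimensional subspaces $V$, with the torus identified with the unit cube. The Marstrand--Mattila theorem \cite{Mattila} describes $\pi_VE$ for almost every $V$. For random sets one hopes for a description of \emph{every} projection, as is available for fractal percolation and related models \cite{RS,SS,Chen}. Chen, Koivusalo, Li and Suomala \cite{CKLS} proved that if the $g_n$ are ball-like and $s_0<k$, then almost surely $\dimH\pi_VE=s_0$ for all $V$. As far as we know, this has remained the strongest result of its kind for random covering sets; see the survey \cite{F26}. It does not cover the range $s_0\ge k$, and it does not give the measure of the projections. It also does not extend as it stands to other shapes, since already for rectangles the dimension can depend on $V$.

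We address all three points. For balls with non-increasing radii $r_n$, for $1\le k<d$ and for a gauge function $h$, we prove that almost surely, for all $V$,
\begin{align}
\HH^h(\pi_VE)>0\quad&\Longleftrightarrow\quad\sum_{n=1}^\infty h(r_n)=\infty,\label{intro1}\\
\pi_VE\text{ has interior points}\quad&\Longleftrightarrow\quad\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}r_n^k=\infty.\label{intro2}
\end{align}
When the condition in \eqref{intro1} holds, the measure is full. When the condition in \eqref{intro2} holds, $E$ meets every affine $(d-k)$-plane that passes through the open cube. Unlike Shepp's criterion, \eqref{intro2} is insensitive to constant factors. For $r_n=cn^{-1/k}$ every projection has full Lebesgue measure and empty interior, however large $c$ is.

The main result, Theorem \ref{thm:measure}, extends \eqref{intro1} to all convex generating sets, with $h(r_n)$ replaced by $\Hc(\pi_Vg_n)$. No regularity is required of their sizes, eccentricities or orientations. For $k=1$, and hence in the plane, it applies to all connected open sets. Theorem \ref{thm:interior} is the corresponding extension of \eqref{intro2}.

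In view of \cite{FJJS}, it is natural to expect the same law for arbitrary open sets. We prove that it holds for each fixed $V$, and for all $V$ at once if the $g_n$ shrink polynomially and are not extremely thin (Theorem \ref{thm:open}). In general, however, it is false. In Theorem \ref{thm:example}, each fixed projection almost surely has full measure, while every realisation of $E$ has a dense set of zero-dimensional projections.

As in \cite{CKLS,SS}, we obtain uniformity in $V$ by combining exponential tail bounds with finite nets of directions. We do not construct Cantor subsets of $E$. Instead we use a mass transference principle for projections, in the line of Beresnevich and Velani \cite{BV} and of the versions for open sets due to Koivusalo and Rams \cite{KR}, Eriksson-Bique \cite{EB} and He \cite{He}. To handle convex sets, we split the space of projections into pieces on which the sizes of suitable $\pi_Vg_n$ are independent of $V$ up to constants.

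Section \ref{sec:results} contains the definitions and the two theorems on convex sets. The deterministic lemmata are in Section \ref{sec:geom}, and the probabilistic arguments are in Section \ref{sec:main}. In Section \ref{sec:appl} we deduce the dimension formula and the results for ball-like sets. Section \ref{sec:general} deals with arbitrary open sets.

\section{Random covering sets and their projections}\label{sec:results}

We identify $\mathbb T^d$ with $[0,1)^d$ and write $Q=(0,1)^d$. The $g_n$ are non-empty bounded subsets of $\R^d$ with $\rho_n=\diam g_n\to0$. Thus $E$ consists of the points of $[0,1)^d$ that lie in $\xi_n+g_n+\Z^d$ for infinitely many $n$. Fix $1\le k\le d$, and let $\G_{d,k}$ be the space of $k$-dimensional subspaces of $\R^d$. The $k$-dimensional Lebesgue outer measure of a set $A$ is denoted by $|A|$, and balls $B(x,r)$ are open.

A \emph{gauge} is a continuous non-decreasing function $h\colon(0,\infty)\to(0,\infty)$ such that $h(0+)=0$ and $h(r)/r^k$ is non-increasing. We normalise $h(1)=1$, so that $h(r)\ge r^k$ for $r\le1$. Put
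\[
\HH^h_\delta(A)=\inf\Bigl\{\sum_ih(r_i):A\subset\bigcup_iB(x_i,r_i),\ r_i<\delta\Bigr\},\qquad0<\delta\le\infty,
\]
and $\HH^h=\lim_{\delta\to0}\HH^h_\delta$. For $h(r)=r^t$ we write $\HH^t_\delta$ and $\HH^t$. Using diameters in place of radii would not affect any of the results.

\begin{definition}
For a given realisation of $E$, a subspace $V\in\G_{d,k}$ \emph{obeys the zero-full law for $h$} if the following two implications hold.
\begin{enumerate}[(i)]
\item If $\sum_n\Hc(\pi_Vg_n)<\infty$, then $\HH^h(\pi_VE)=0$.
\item If $\sum_n\Hc(\pi_Vg_n)=\infty$, then $\HH^h(\pi_V(E\cap O))=\HH^h(\pi_VO)$ for every open $O\subset Q$.
\end{enumerate}
\end{definition}

For $h(r)=r^k$, the conclusion of (ii) says that the projection has full Lebesgue measure. If $h(r)/r^k\to\infty$ as $r\to0$, it says that the $\HH^h$-measure is infinite whenever $O\ne\emptyset$.

\begin{definition}
The sequence $(g_n)$ is \emph{$k$-convex-like} if there are $\lambda\ge1$ and open ellipsoids $\El_n$ such that
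\[
g_n\subset\lambda\El_n\qquad\text{and}\qquad\pi_V\El_n\subset\pi_V(\inte g_n)\quad\text{for all }V\in\G_{d,k}.
\]
Here $\lambda\El_n$ is the dilate of $\El_n$ about its centre.
\end{definition}

By John's theorem, every sequence of convex sets with non-empty interior is $k$-convex-like for all $k$. So is every sequence of non-degenerate affine images of one bounded set with non-empty interior. Every sequence of connected open sets is $1$-convex-like, because such a set and its convex hull have the same projection onto each line.

\begin{theorem}\label{thm:measure}
Let $(g_n)$ be $k$-convex-like and let $h$ be a gauge. Almost surely, every $V\in\G_{d,k}$ obeys the zero-full law for $h$.
\end{theorem}

Interior points are governed by the quantity
\[
\Lambda(V)=\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}|\pi_Vg_n| .
\]

\begin{theorem}\label{thm:interior}
Let $k<d$ and let $(g_n)$ be $k$-convex-like. Almost surely, the following hold for every $V\in\G_{d,k}$.
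\begin{enumerate}[\upshape(a)]
\item If $\Lambda(V)=\infty$, then $\pi_V(E\cap O)=\pi_VO$ for every open $O\subset Q$.
\item If $\Lambda(V)<\infty$ and $\rho_n=O(n^{-\alpha})$ for some $\alpha>0$, then $\pi_VE$ has empty interior in $V$.
\end{enumerate}
\end{theorem}

The decay assumption in (b) is automatic for balls with non-increasing radii (Corollary \ref{cor:balls}). In general it cannot be omitted (Remark \ref{rem:decay}).

\begin{notation}\label{not}
Let $\Pi$ be the compact set of linear maps $\pi\colon\R^d\to\R^k$ with orthonormal rows, equipped with the operator norm. Up to isometries of the target, these are exactly the maps $\pi_V$, and we work with $\Pi$ in the proofs. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants. The volume of the unit ball of $\R^k$ is $\omega_k$.

Translating the $g_n$ does not change the distribution of $E$, and altering finitely many of them does not change $E$. We may therefore assume that $g_n\subset B(0,\tau_n)$, where $\tau_n\le\min\{1,C\rho_n\}$. In the $k$-convex-like case we have $\diam\El_n\le\rho_n$, so we may also assume that
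\[
\El_n=L_nB(0,1),\qquad\lambda\El_n\subset B(0,\tau_n),
\]
with $L_n$ linear and invertible. Then $\Hc(\pi g_n)\asymp\Hc(\pi\El_n)$ and $|\pi g_n|\asymp|\pi\El_n|$.
\end{notation}

With $\Gamma=\{-1,0,1\}^d$ and all sums taken in $\R^d$, we have
\begin{equation}\label{eq:sandwich}
Q\cap\limsup_{n\to\infty}(\xi_n+g_n)\subset E\subset\limsup_{n\to\infty}(\xi_n+g_n+\Gamma).
\end{equation}
Hence $\Hc(\pi E)\le3^d\sum_{n\ge N}\Hc(\pi g_n)$ for every $N$. Sets of zero content have zero measure, so part (i) of the zero-full law holds for all generating sets and all realisations. Only part (ii) remains to be proved.

\section{Geometric lemmata}\label{sec:geom}

Nothing in this section is random. Dyadic cubes are half-open, and $\ell(D)$ is the side length of a cube $D$. We begin with the transference principle, which rests on the following density estimate.

\begin{lemma}\label{lem:thin}
Let $\Omega=\bigcup_iB(x_i,r_i)\subset\R^k$, where $\sum_ih(r_i)<\infty$. Let $F$ be the support of the restriction of Lebesgue measure to $\R^k\setminus\Omega$. Then for almost every $y\in F$,
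\[
\Hc(B(y,r)\setminus F)=o(r^k)\qquad\text{as }r\to0.
\]
\end{lemma}

\begin{proof}
The measure $\sigma=\sum_ih(r_i)\delta_{x_i}$ is finite and singular, so $\sigma(B(y,2r))=o(r^k)$ for almost every $y$. Also $F\cap\Omega=\emptyset$ and $\sum_ir_i^k<\infty$. Hence almost every $y\in F$ lies in none of the closed balls $\overline B(x_i,r_i)$ and in only finitely many of the balls $B(x_i,2r_i)$. Take $y$ with these properties and let $r$ be small. If $B(x_i,r_i)$ meets $B(y,r)$, then $2r_i\le|y-x_i|<r+r_i$, and so $|y-x_i|<2r$. Thus $A=\Omega\cap B(y,r)$ satisfies
\[
\Hc(A)\le\sigma(B(y,2r))=o(r^k).
\]

The set $W=B(y,r)\setminus F$ is open and $|W\setminus A|=0$. It remains to show that this forces $\Hc(W)\le C\Hc(A)$. Up to constants, content can be computed with dyadic cubes, so let $\{D_j\}$ be a dyadic cover of $A$. The maximal dyadic cubes $P\subset W$ partition $W$. If such a cube $P$ is not contained in any $D_j$, then almost all of it is covered by the cubes $D_j\subset P$. Since $h(r)/r^k$ is non-increasing,
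\[
h(\ell(P))\le\frac{h(\ell(P))}{|P|}\sum_{D_j\subset P}|D_j|\le\sum_{D_j\subset P}h(\ell(D_j)).
\]
These cubes $P$ and the cubes $D_j$ together cover $W$, at a total cost of at most $2\sum_jh(\ell(D_j))$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\pi\in\Pi$ and $x_n\in\R^d$, and let $U_n\subset B(0,\tau_n)$ be open sets, where $\tau_n\to0$. Suppose that for every open $O\subset Q$ and almost every $y\in\pi O$ there is $c>0$ such that, for infinitely many $n$,
\begin{equation}\label{eq:hyp}
x_n\in O\quad\text{and}\quad\Hc\bigl(\pi(x_n+U_n)\cap B(y,r)\bigr)\ge cr^k\ \text{ for some }r>0.
\end{equation}
Then $G=\limsup_n(x_n+U_n)$ satisfies $\HH^h(\pi(G\cap O))=\HH^h(\pi O)$ for every open $O\subset Q$.
\end{proposition}

\begin{proof}
Let $\Omega=\bigcup_iB(z_i,r_i)$ contain $\pi(G\cap O)$, with $\sum_ih(r_i)<\infty$. We claim that $\Omega$ contains almost every point of $\pi O$. With $F$ as in Lemma \ref{lem:thin}, it is enough to show that the locally compact set $X=O\cap\pi^{-1}F$ is empty.

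Suppose it is not, and take $x\in X$ and $s>0$ with $B(x,2s)\subset O$. By the definition of $F$, the set $F\cap\pi B(x,s)$ has positive measure. Choose $y$ in this set satisfying both the conclusion of Lemma \ref{lem:thin} and the hypothesis for the open set $B(x,s)$. The radii in \eqref{eq:hyp} satisfy $cr^k\le h(\tau_n)$, so they tend to zero. For all large $n$ as in \eqref{eq:hyp}, the set $\pi(x_n+U_n)\cap B(y,r)$ therefore has larger content than $B(y,r)\setminus F$, and so it meets $F$. Moreover $x_n+U_n\subset B(x,2s)$ for these $n$.

It follows that, for each $N$, the set $X\cap\bigcup_{n\ge N}(x_n+U_n)$ is open and dense in $X$. By Baire's theorem $G$ meets $X$. Thus $\pi(G\cap O)$ meets $F$, which contradicts $F\cap\Omega=\emptyset$. The claim is proved.

Consequently, every cover of $\pi(G\cap O)$ by balls of radii $r_i<\delta$ satisfies
\[
\sum_ih(r_i)\ge\frac{h(\delta)}{\delta^k}\cdot\frac{|\pi O|}{\omega_k}.
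\]
The right-hand side tends to $\HH^h(\pi O)$ as $\delta\to0$.
\end{proof}

For an open ellipsoid $K\subset\R^k$ centred at the origin, with semi-axes $a_1\ge\dots\ge a_k$, put
\[
N(K,r)=\prod_{i=1}^k\max\{1,a_i/r\}=\max_{0\le i\le k}a_1\cdots a_i\,r^{-i}.
\]

\begin{lemma}\label{lem:ellipsoid}
With constants depending only on $k$, we have
\begin{enumerate}[\upshape(i)]
\item $|\frac12K+B(0,r)|\asymp r^kN(K,r)$;
\item $\Hc(K)\asymp\inf_{r>0}h(r)N(K,r)$;
\item $\Hc(K\cap B(x,r))\ge c\,\Hc(K)/N(K,r)$ for all $x\in\frac12K$ and $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All boxes below are aligned with the axes of $K$. Part (i) follows by comparison with a box of sides $\max\{a_i,r\}$. The open box $R$ centred at $0$ with half-sides $\min\{a_i,r\}/(2\sqrt k)$ lies in $\frac12K\cap B(0,r)$, and $K$ is covered by $CN(K,r)$ translates of $R$. This gives the upper bound in (ii). It also gives (iii), since $x+R\subset K\cap B(x,r)$. Finally, $|K\cap B(z,r)|\le C|K|/N(K,r)$ for every ball. So any cover of $K$ by balls of radii $r_j$ has $\sum_j1/N(K,r_j)\ge c$, which gives the lower bound in (ii).
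\end{proof}

Now let $(g_n)$ be $k$-convex-like. The product of the $i$ largest semi-axes of $\pi\El_n$ is
\[
A_{n,i}(\pi)=\|\wedge^i(\pi L_n)\|,\qquad1\le i\le k.
\]
The indices $n$ responsible for the divergence of $\sum_n\Hc(\pi\El_n)$ may depend on $\pi$. The next lemma removes this dependence.

\begin{lemma}\label{lem:strata}
Let $Z$ be the set of $\pi\in\Pi$ for which $\sum_n\Hc(\pi\El_n)<\infty$. Then $\Pi\setminus Z$ is a countable union of sets $\Theta$ with the following property. There are distinct indices $n_1,n_2,\dots$, numbers $b_{m,i}\in(0,1]$ with $b_{m,0}=1$, and $c>0$, such that
\begin{equation}\label{eq:comparable}
c\,b_{m,i}\le A_{n_m,i}(\pi)\le b_{m,i}\qquad(\pi\in\Theta,\ m\ge1,\ 1\le i\le k),
\end{equation}
and the numbers $w_m=\inf_{r>0}h(r)\max_{0\le i\le k}b_{m,i}r^{-i}$ satisfy
\[
b_{m,k}\le w_m\le1/m,\qquad\sum_mw_m=\infty.
\]
Moreover, $Z$ is the common zero set in $\Pi$ of a family of polynomials whose degrees are bounded in terms of $d$ and $k$.
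\end{lemma}

\begin{proof}
Let $H_i$ be the space of linear maps $\wedge^i\R^d\to\wedge^i\R^k$, with the operator norm. The formula $p_{n,i}(u)=\|u\circ\wedge^iL_n\|$ defines another norm on $H_i$. We have $A_{n,i}(\pi)=p_{n,i}(\wedge^i\pi)$ and $\|\wedge^i\pi\|=1$. For a tuple $\mathbf W=(W_1,\dots,W_k)$ of subspaces $W_i\subset H_i$, let
\[
\Pi(\mathbf W)=\{\pi\in\Pi:\wedge^i\pi\in W_i\text{ for all }i\}.
\]
We describe a step that is applied to a tuple with $\Pi(\mathbf W)\ne\emptyset$. Put
\[
\beta_{n,i}=\max\{p_{n,i}(u):u\in W_i,\ \|u\|\le1\},\qquad v_n=\inf_{r>0}h(r)\max_{0\le i\le k}\beta_{n,i}r^{-i},
\]
with $\beta_{n,0}=1$. Then $0<\beta_{n,i}\le\|L_n\|^i\le1$, and $A_{n,i}\le\beta_{n,i}$ on $\Pi(\mathbf W)$. Taking $r=\|L_n\|$ shows that $v_n\to0$. Considering $r\le1$ and $r\ge1$ separately shows that $v_n\ge\beta_{n,k}$.

If $\sum_nv_n<\infty$, then $\Pi(\mathbf W)\subset Z$ by Lemma \ref{lem:ellipsoid}(ii), and we stop.

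Suppose that $\sum_nv_n=\infty$. The seminorms on $W_i$ whose maximum on the unit ball is $1$ form a compact metric space. The tuples $q_n=(p_{n,i}/\beta_{n,i})_{i=1}^k$ lie in the product of these spaces. By compactness, there is a point $q=(q^1,\dots,q^k)$ such that $\sum_{q_n\in\mathcal U}v_n=\infty$ for every neighbourhood $\mathcal U$ of $q$. Choose disjoint finite sets of indices, each with $\sum v_n\ge1$, from shrinking neighbourhoods. Their union $\mathcal J$ satisfies $\sum_{n\in\mathcal J}v_n=\infty$, and $q_n\to q$ along $\mathcal J$.

For each $j\ge1$, keep $2^{j-1}$ of the indices $n\in\mathcal J$ with $2^{-j-1}<v_n\le2^{-j}$, or all of them if there are fewer. List the indices kept as $n_1,n_2,\dots$ in order of increasing $j$. Then $v_{n_m}\le1/m$. Also $\sum_mv_{n_m}=\infty$: either only finitely many indices were discarded, or infinitely many values of $j$ contribute at least $1/4$ each. Put $b_{m,i}=\beta_{n_m,i}$, so that $w_m=v_{n_m}$.

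The kernel $W_i'$ of $q^i$ is a proper subspace of $W_i$. Suppose that $\pi\in\Pi(\mathbf W)$ and that $\wedge^i\pi\notin W_i'$ for every $i$. Then the ratios $A_{n_m,i}(\pi)/b_{m,i}$ are positive and have positive limits. So \eqref{eq:comparable} holds for $\pi$ with $c=1/l$ for some $l\in\N$, and $\pi\notin Z$ by Lemma \ref{lem:ellipsoid}(ii). Each value of $l$ gives one set $\Theta$. Every other $\pi\in\Pi(\mathbf W)$ belongs to one of the $k$ sets $\Pi(W_1,\dots,W_i',\dots,W_k)$, and we repeat the step for those that are non-empty.

Start from $\mathbf W=(H_1,\dots,H_k)$. The sum $\sum_i\dim W_i$ decreases at each step, so the number of tuples visited is bounded in terms of $d$ and $k$. This proves the first assertion. The set $Z$ is the union of the sets $\Pi(\mathbf W)$ at which we stopped. Each of these is defined by polynomials of degree at most $k$, and taking products gives the second assertion.
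\end{proof}

We also use a consequence of Steiner's formula. If $K$ is a convex subset of a fixed ball in $\R^d$, then for $\pi,\pi'\in\Pi$ and $0<\eta\le C$,
\begin{equation}\label{eq:steiner}
|\pi K+B(0,\eta)|\le|\pi K|+C\eta,\qquad|\pi K\,\triangle\,\pi'K|\le C\|\pi-\pi'\|.
\end{equation}
The second inequality follows from the first, because each of $\pi K$ and $\pi'K$ lies within distance $C\|\pi-\pi'\|$ of the other.

\section{Main proofs}\label{sec:main}

Let $\F_n$ be the $\sigma$-algebra generated by $\xi_1,\dots,\xi_n$, and let $I_j=\{n\in\N:2^j<n\le2^{j+1}\}$. Suppose that $B(z,4s)\subset Q$. Every fibre of $\pi\in\Pi$ over a point of $B(\pi z,3s)$ meets $B(z,4s)$ in a $(d-k)$-dimensional ball of radius at least $s$. So there is $\kappa=\kappa(s)>0$ such that
\begin{equation}\label{eq:kappa}
\PP\bigl(\xi_n\in B(z,4s),\ \pi\xi_n\in T\bigr)\ge\kappa|T|\quad\text{for all Borel }T\subset B(\pi z,3s).
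\end{equation}
We call a pair $(z,s)$ \emph{admissible} if $z$ and $s$ are rational and $B(z,4s)\subset Q$.

Both theorems use the following uniform version of Azuma's inequality.

\begin{lemma}\label{lem:azuma}
Given $\beta,C_0>0$, there are numbers $\eta_J\to0$ with the following property. Let $J\in\N$ and $\Theta\subset\Pi$. For $\pi\in\Theta$ and $n>2^J$, let $X_n(\pi)$ be an $\F_n$-measurable random variable. Suppose that for all $j\ge J$:
\begin{enumerate}[\upshape(i)]
\item $\EE(X_n(\pi)\mid\F_{n-1})\ge0$ for all $n\in I_j$ and $\pi\in\Theta$;
\item $\sum_{n\in I_j}\|X_n(\pi)\|_\infty^2\le C_02^{-4\beta j}$ for all $\pi\in\Theta$;
\item there is a non-random set $\Theta_j\subset\Theta$ with $\log\#\Theta_j\le C_02^{\beta j}$ such that, for each $\pi\in\Theta$, some $\pi'\in\Theta_j$ satisfies $|X_n(\pi)-X_n(\pi')|\le C_04^{-j}$ for all $n\in I_j$ and all realisations.
\end{enumerate}
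Then, outside an event of probability at most $\eta_J$,
\[
\sum_{2^J<n\le2^j}X_n(\pi)\ge-\eta_J\qquad\text{for all }j>J\text{ and all }\pi\in\Theta.
\]
\end{lemma}

\begin{proof}
For $\pi'\in\Theta_j$, Azuma's inequality for submartingales gives
\[
\PP\Bigl(\sum_{n\in I_j}X_n(\pi')<-2^{-\beta j}\Bigr)\le\exp\bigl(-2^{2\beta j}/(2C_0)\bigr).
\]
If none of these events occurs, then (iii) gives $\sum_{n\in I_j}X_n(\pi)\ge-2^{-\beta j}-C_02^{-j}$ for all $\pi\in\Theta$. So we may take
\[
\eta_J=\sum_{j\ge J}\Bigl(2^{-\beta j}+C_02^{-j}+\exp\bigl(C_02^{\beta j}-2^{2\beta j}/(2C_0)\bigr)\Bigr).\qedhere
\]
\end{proof}

The next proposition is a Borel--Cantelli lemma that holds for all projections simultaneously.

\begin{proposition}\label{prop:BC}
Let $\Theta\subset\Pi$ and $\alpha>0$. For $\pi\in\Theta$ and $n\in\N$, let $S_n(\pi)\subset B(0,\sigma_n)\subset\R^k$ be a non-random Borel set, where $\sigma_n\to0$ and $|S_n(\pi)|\le Cn^{-\alpha}$. Let $\epsilon_n\in(0,1)$ satisfy $\log(1/\epsilon_n)=O(n^\gamma)$ for every $\gamma>0$.

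Then one can assign to each $\pi\in\Theta$ a non-random sequence $\pi_n\in\Theta$ with $\|\pi-\pi_n\|\le\epsilon_n$, so that the following holds almost surely. For every $\pi\in\Theta$ with $\sum_n|S_n(\pi_n)|=\infty$ and every open $O\subset Q$, almost every $y\in\pi O$ satisfies
\[
\xi_n\in O\quad\text{and}\quad y\in\pi_n\xi_n+S_n(\pi_n)\qquad\text{for infinitely many }n.
\]
\end{proposition}

\begin{proof}
We may assume that $\epsilon_n$ decreases to zero. Intersecting $\Theta$ with dyadic cubes in the space of matrices, we obtain nested partitions $\mathcal P_j$ of $\Theta$ into cells of diameter at most $\epsilon_{2^{j+1}}$, with $\log\#\mathcal P_j=O(2^{\gamma j})$ for every $\gamma>0$. Mark one point in each cell. For $n\in I_j$, let $\pi_n$ be the marked point of the cell of $\mathcal P_j$ that contains $\pi$, and put $\pi_1=\pi_2$.

For $n\in I_j$, let $T_n=S_n(\pi_n)$ if $\sum_{m\in I_j,\,m<n}|S_m(\pi_m)|\le1$, and let $T_n=\emptyset$ otherwise. Put $t_n=|T_n|$. Then $\sum_{n\in I_j}t_n\le C$, and hence $\sum_{n\in I_j}t_n^2\le C2^{-\alpha j}$. Also $\sum_nt_n=\infty$ whenever $\sum_n|S_n(\pi_n)|=\infty$.

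Fix an admissible pair $(z,s)$. Let $M=2^J$ be so large that $\sigma_n\le s$ and $\epsilon_n|z|\le s/4$ for $n>M$. The ball $D=B(\pi_{M+1}z,s)$ contains $B(\pi z,s/2)$. For $y\in D$ and $n>M$ we have $y-T_n\subset B(\pi_nz,3s)$. For $n\ge M$, put
\[
u_n=\Bigl|D\setminus\bigcup\bigl\{\pi_m\xi_m+T_m:M<m\le n,\ \xi_m\in B(z,4s)\bigr\}\Bigr|,
\]
and for $n>M$ put
\[
X_n(\pi)=u_{n-1}-u_n-\kappa t_nu_{n-1}.
\]
By \eqref{eq:kappa} and Fubini's theorem, $\EE(X_n(\pi)\mid\F_{n-1})\ge0$. Clearly $|X_n(\pi)|\le Ct_n$. For $n\in I_j$, the variable $X_n(\pi)$ depends on $\pi$ only through its cell in $\mathcal P_j$. So Lemma \ref{lem:azuma} applies, with $\beta=\alpha/4$ and with $C_0$ independent of $J$. With probability at least $1-\eta_J$ we obtain
\[
\kappa\sum_{n>M}t_nu_{n-1}\le|D|+\eta_J\qquad\text{for all }\pi\in\Theta.
\]
The sequence $u_n$ is non-increasing, so this forces $u_n\to0$ whenever $\sum_nt_n=\infty$. For all such $\pi$, almost every $y\in B(\pi z,s/2)$ then lies in $\pi_n\xi_n+S_n(\pi_n)$ for some $n>2^J$ with $\xi_n\in B(z,4s)$.

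Since $\eta_J\to0$, almost surely this happens for infinitely many $J$, and for every admissible pair. The proposition follows, because an open set $O\subset Q$ is the union of the balls $B(z,s/2)$ over the admissible pairs with $B(z,4s)\subset O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
It suffices to prove part (ii) of the zero-full law for all $\pi$ in one of the sets $\Theta$ of Lemma \ref{lem:strata}. The indices $n_m$ are distinct and non-random. We discard all other indices and write $\xi_m,g_m,\El_m$ for $\xi_{n_m},g_{n_m},\El_{n_m}$; this can only make $E$ smaller.

Let $r_m$ be the largest $r$ for which $\max_{0\le i\le k}b_{m,i}r^{k-i}\le w_m$. Since $b_{m,k}\le w_m\le1$ and $b_{m,i}\le1$, the value $r=w_m$ satisfies this inequality. Thus $w_m\le r_m\le w_m^{1/k}$, and equality holds in the defining inequality at $r=r_m$. By \eqref{eq:comparable} and Lemma \ref{lem:ellipsoid}(ii),
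\begin{equation}\label{eq:wm}
r_m^kN(\pi\El_m,r_m)\asymp w_m\asymp\Hc(\pi\El_m)\qquad\text{uniformly for }\pi\in\Theta.
\end{equation}
Put $S_m(\pi)=\frac12\pi\El_m+B(0,r_m)$ if $w_m\ge m^{-2}$, and $S_m(\pi)=\emptyset$ otherwise. In the first case $|S_m(\pi)|\asymp w_m$, by Lemma \ref{lem:ellipsoid}(i). So Proposition \ref{prop:BC} applies with $\alpha=1$ and $\epsilon_m=m^{-2}/(\sqrt d+1)$, and $\sum_m|S_m(\pi_m)|=\infty$ for every $\pi\in\Theta$.

Suppose that $y\in\pi_m\xi_m+S_m(\pi_m)$. Then $y$ is within distance $r_m+m^{-2}\le2r_m$ of a point of $\pi(\xi_m+\frac12\El_m)$. By Lemma \ref{lem:ellipsoid}(iii) and \eqref{eq:wm},
\[
\Hc\bigl(\pi(\xi_m+\El_m)\cap B(y,3r_m)\bigr)\ge\frac{c\,\Hc(\pi\El_m)}{N(\pi\El_m,r_m)}\ge c\,r_m^k .
\]
Recall that $\pi\El_m\subset\pi(\inte g_m)$. Almost surely, then, the hypothesis of Proposition \ref{prop:transfer} holds for every $\pi\in\Theta$, with $x_m=\xi_m$ and $U_m=\inte g_m$. That proposition and \eqref{eq:sandwich} complete the proof.
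\end{proof}

We turn to interior points. Part (a) of Theorem \ref{thm:interior} combines a union bound with a Baire category argument of the kind used for a fixed target set in \cite{Hitting}.

\begin{proof}[Proof of Theorem \ref{thm:interior}(a)]
Let $v_n(\pi)=|\pi\El_n|$. By \eqref{eq:steiner}, these functions are uniformly bounded and uniformly Lipschitz. Fix an admissible pair $(z,s)$, and fix $M$ such that $\tau_n\le s$ for $n>M$. Let
\[
Y=\{(\pi,y):\pi\in\Pi,\ y\in\pi B(z,s)\}.
\]
For $(\pi,y)\in Y$ and $n>M$, the events
\[
\mathcal A_n(\pi,y)=\bigl\{\xi_n\in B(z,4s),\ y\in\pi(\xi_n+\tfrac12\El_n)\bigr\}
\]
are independent. By \eqref{eq:kappa}, their probabilities are at least $2^{-k}\kappa v_n(\pi)$.

Let $Y_N$ be an $N^{-3}$-dense subset of $Y$ with at most $CN^q$ points, where $q=3k(d+1)$. Put $A=2^k(q+2)/\kappa$. Consider $(\pi',y')\in Y_N$ with $\sum_{n\le N}v_n(\pi')\ge A\log N$. The terms with $n\le M$ or $v_n(\pi')<N^{-2}$ contribute a bounded amount to this sum. So, outside an event of probability at most $CN^{-q-2}$,
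\begin{equation}\label{eq:hit}
\mathcal A_n(\pi',y')\text{ occurs for some }n\in(M,N]\text{ with }v_n(\pi')\ge N^{-2}.
\end{equation}
By the Borel--Cantelli lemma, almost surely \eqref{eq:hit} holds for all large $N$ and all such $(\pi',y')$.

Now take any $(\pi,y)\in Y$ with $\Lambda(\pi)=\infty$. There are arbitrarily large $N$ with $\sum_{n\le N}v_n(\pi)\ge2A\log N$. For large $N$ of this kind, \eqref{eq:hit} applies to the point $(\pi',y')\in Y_N$ nearest to $(\pi,y)$. For the resulting index $n$,
\[
v_n(\pi)\ge\tfrac12N^{-2}\qquad\text{and}\qquad\dist\bigl(y,\pi(\xi_n+\tfrac12\El_n)\bigr)\le CN^{-3}.
\]
The semi-axes of $\pi\El_n$ are at most $1$, so the first inequality gives $\frac12\pi\El_n\supset B(0,cN^{-2})$. For large $N$ it follows that
\[
y\in\pi(\xi_n+\El_n)\subset\pi(\xi_n+\inte g_n).
\]
Thus $\xi_n+\inte g_n$ meets the fibre $\pi^{-1}(y)$ inside $B(z,5s)$, for some $n>M$.

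Almost surely this holds for all admissible pairs and all large $M$. Hence, if $\Lambda(\pi)=\infty$, $O\subset Q$ is open and $y\in\pi O$, then each of the open sets $\bigcup_{n>M}(\xi_n+\inte g_n)$ is dense in $O\cap\pi^{-1}(y)$. By Baire's theorem, $E$ meets $O\cap\pi^{-1}(y)$.
\end{proof}

For part (b) we cannot expect to find a fibre that avoids all but finitely many of the sets $\xi_n+g_n$. It is enough, however, that the fibre avoids their pairwise intersections. Since $k<d$, the earlier sets occupy only a small part of any fibre, and this makes the intersections much easier to avoid.

\begin{proof}[Proof of Theorem \ref{thm:interior}(b)]
Enlarging the sets, we may assume that $g_n=\lambda\El_n$. We may also assume that $\alpha\le1$. Put $G_n=\xi_n+g_n+\Gamma$ and $v_n(\pi)=|\pi g_n|\le Cn^{-\alpha}$. Fix $A\in\N$ and a closed ball $D\subset\R^k$ with rational centre and radius, and let
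\[
\Theta=\Bigl\{\pi\in\Pi:\sum_{n\le N}v_n(\pi)\le A\log N\text{ for all }N\ge2\Bigr\}.
\]
There are countably many choices of $A$ and $D$. So it suffices to prove that, almost surely, $D\not\subset\pi E$ for all $\pi\in\Theta$. The constants below may depend on $A$ and $D$, but not on $J$.

\emph{Step 1: few sets meet any one fibre.} For $N\ge2$, let $H_N\in\F_N$ be the event that
\[
\#\{n\le N:y\in\pi G_n\}\le C_1\log N\qquad\text{for all }(\pi,y)\in\Theta\times D.
\]
We claim that $\PP(H_N^c)\le CN^{-2}$ if $C_1$ is large enough. Take an $N^{-1}$-dense subset of $\Theta\times D$ with at most $CN^{k(d+1)}$ points. If $y\in\pi G_n$, then the nearest point $(\pi',y')$ of this subset satisfies $\dist(y',\pi'G_n)\le C/N$. The density of $\pi'\xi_n$ is bounded, so by \eqref{eq:steiner} the last inequality has probability at most $C(v_n(\pi')+1/N)$. The number $\nu$ of indices $n\le N$ for which it holds is therefore a sum of independent indicators, with $\EE\nu\le C_2\log N$. Hence
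\[
\PP(\nu>C_1\log N)\le N^{-C_1}\EE e^\nu\le N^{(e-1)C_2-C_1},
\]
and a union bound proves the claim.

\emph{Step 2: the surviving set shrinks slowly on average.} Let $M=2^J$. For $n\ge M$, put
\[
F_n(\pi)=D\setminus\bigcup_{M<l<m\le n}\pi(G_l\cap G_m),\qquad u_n=|F_n(\pi)|,\qquad H_n^*=\bigcap_{N=M}^nH_N.
\]
The sets $F_n(\pi)$ are compact and decreasing, and $u_M=|D|$. By \eqref{eq:sandwich}, a point of $\bigcap_nF_n(\pi)$ does not belong to $\pi E$.

Fix $n>M$, $\pi\in\Theta$ and $y\in D$. Condition on $\F_{n-1}$, and assume that $H_{n-1}^*$ occurs. Suppose that $y\in\pi(G_l\cap G_n)$ for some $l$ with $M<l<n$. Then $y\in\pi G_l$, and there are $\gamma,\gamma'\in\Gamma$ such that
\[
\pi(\xi_n+\gamma)\in y-\pi g_n\qquad\text{and}\qquad|\xi_n+\gamma-\xi_l-\gamma'|\le Cl^{-\alpha}.
\]
For a given $l$, the set of such $\xi_n$ has volume at most
\[
Cv_n(\pi)\,l^{-\alpha(d-k)}\le Cv_n(\pi)\,l^{-\alpha}.
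\]
On $H_{n-1}^*$, at most $C(j+1)$ of the indices $l\in I_j$ with $l<n$ satisfy $y\in\pi G_l$. So the conditional probability that $y$ is removed at step $n$ is at most
\[
Cv_n(\pi)\sum_{j\ge J}(j+1)2^{-\alpha j}.
\]
Put $\epsilon=\alpha/(16A)$. Take $J$ so large that this bound is at most $\epsilon v_n(\pi)$, and that $\epsilon v_n(\pi)\le\frac12$ for $n>M$. By Fubini's theorem,
\begin{equation}\label{eq:slow}
\EE(u_n\mid\F_{n-1})\ge(1-\epsilon v_n(\pi))\,u_{n-1}\qquad\text{on }H_{n-1}^*.
\end{equation}

\emph{Step 3: survival in all directions.} Put
\[
P_n=\exp\Bigl(2\epsilon\sum_{M<m\le n}v_m(\pi)\Bigr),\qquad X_n(\pi)=\chi_{H_{n-1}^*}\,(P_nu_n-P_{n-1}u_{n-1}).
\]
Then $P_n\le n^{\alpha/8}$ for $\pi\in\Theta$. We check the hypotheses of Lemma \ref{lem:azuma} with $\beta=\alpha/8$.

Condition (i) follows from \eqref{eq:slow}, since $e^{2x}(1-x)\ge1$ for $0\le x\le\frac12$. Next, $0\le u_{n-1}-u_n\le3^dv_n(\pi)$, and so $|X_n(\pi)|\le Cn^{\alpha/8}v_n(\pi)$. This gives (ii):
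\[
\sum_{n\in I_j}\|X_n(\pi)\|_\infty^2\le C2^{\alpha j/4}\,2^{-\alpha j}\sum_{n\in I_j}v_n(\pi)\le C2^{-\alpha j/2}.
\]
The set $F_n(\pi)$ is obtained from $D$ by removing the projections of at most $9^dn^2$ convex subsets of a fixed ball, and these convex sets do not depend on $\pi$. By \eqref{eq:steiner}, $u_n$ is $Cn^2$-Lipschitz in $\pi$, and $P_n$ is $Cn^{1+\alpha/8}$-Lipschitz on $\Theta$. So $X_n$ is $Cn^3$-Lipschitz on $\Theta$. Condition (iii) therefore holds with a $2^{-5j}$-dense set $\Theta_j$ of at most $C2^{5dkj}$ points.

By Lemma \ref{lem:azuma} and Step 1, outside an event of probability at most $\eta_J+C2^{-J}$, all the events $H_n^*$ occur and
\[
P_{2^j}u_{2^j}\ge|D|-\eta_J\qquad\text{for all }j>J\text{ and all }\pi\in\Theta.
\]
For large $J$ the right-hand side is positive. Then all the compact sets $F_n(\pi)$ are non-empty, and so is their intersection. Thus $D\not\subset\pi E$ for all $\pi\in\Theta$. Letting $J\to\infty$ completes the proof.
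\end{proof}

\section{Application to dimensions and to ball-like sets}\label{sec:appl}

With the convention $\inf\emptyset=k$, define
\[
s(V)=\inf\Bigl\{0<t\le k:\sum_{n=1}^\infty\HH^t_\infty(\pi_Vg_n)<\infty\Bigr\}.
\]

\begin{corollary}\label{cor:dim}
Let $(g_n)$ be $k$-convex-like. Almost surely,
\[
\dimH\pi_VE=s(V)\qquad\text{for all }V\in\G_{d,k}.
\]
The function $s$ takes only finitely many values, and its sublevel sets, viewed in $\Pi$, are algebraic.
\end{corollary}

\begin{proof}
The formula follows from Theorem \ref{thm:measure}, applied to $h(r)=r^t$ for all rational $t\in(0,k]$. Let $Z_t\subset\Pi$ be the set on which the series with exponent $t$ converges. These sets increase with $t$. By Lemma \ref{lem:strata}, there is a finite-dimensional space of polynomials, independent of $t$, such that each $Z_t$ is the zero set of the subspace vanishing on it. These subspaces are nested, so only finitely many different sets $Z_t$ occur. Hence $s$ takes finitely many values. For $t<k$ we have $\{s\le t\}=\bigcap_{t<t'\le k}Z_{t'}$, which is algebraic.
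\end{proof}

For projections of typical self-affine sets, stratifications of this type were found by Feng and Xie \cite{FX} and by Morris and Sert \cite{MS}. Corollary \ref{cor:dim} also accounts for the example in \cite{CKLS} of axis-parallel rectangles with sides $n^{-a}$ and $n^{-b}$, where $1<a<b$. Almost surely, the projection onto the axis of the short sides has dimension $1/b$, and \emph{every} other projection has dimension $1/a$.

We now return to the setting of \cite{CKLS}. Suppose that $\rho_n$ is non-increasing and that $g_n$ contains a ball of radius $\delta_n$. We call $(g_n)$ \emph{ball-like} if $\rho_n/\delta_n$ is bounded.

\begin{corollary}\label{cor:balls}
Let $(g_n)$ be ball-like, let $k<d$, and let $h$ be a gauge. Almost surely, for all $V\in\G_{d,k}$:
\begin{enumerate}[\upshape(i)]
\item $\HH^h(\pi_VE)=0$ if $\sum_nh(\rho_n)<\infty$, and $\HH^h(\pi_VE)=\HH^h(\pi_VQ)$ otherwise;
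\item $\pi_VE\supset\pi_VQ$ if $\limsup_N(\log N)^{-1}\sum_{n\le N}\rho_n^k=\infty$, and $\pi_VE$ has empty interior otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
The sequence is $k$-convex-like, with $\Hc(\pi_Vg_n)\asymp h(\rho_n)$ and $|\pi_Vg_n|\asymp\rho_n^k$. If the upper limit in (ii) is finite, then $N\rho_N^k\le C\log N$ by monotonicity, so the decay assumption of Theorem \ref{thm:interior}(b) holds. Now apply Theorems \ref{thm:measure} and \ref{thm:interior}.
\end{proof}

The paper \cite{CKLS} also allows the weaker condition $\log\rho_n/\log\delta_n\to1$. In that case the inner and the outer balls have the same exponent $s_0$. Applying Corollary \ref{cor:dim} to both sequences of balls gives, almost surely, $\dimH\pi_VE=\min\{k,s_0\}$ for all $V$, with no restriction on $s_0$.

\begin{remark}\label{rem:decay}
Theorem \ref{thm:interior}(b) fails without a decay assumption. Let $d=2$, let $V$ be the horizontal axis, and for large $n$ let
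\[
g_n=(0,11/n)\times(0,1/\log\log n).
\]
Then $\Lambda(V)=11$. For large $N$, divide the torus into $N^2$ columns and $m=\lceil2\log\log N^2\rceil$ rows. If $N<n\le N^2$, then $\xi_n+g_n$ contains the cell $[a,a+N^{-2})\times[b,b+1/m)$ provided that
\[
\xi_n\in(a-10/n,a)\times[b-1/m,b).
\]
These events have probability $10/(nm)$, and they are disjoint for different cells of one column. So the probability that, in some column, at least half of the cells are contained in none of these sets is at most
\[
N^2\,2^m\exp\Bigl(-5\sum_{N<n\le N^2}\frac1n\Bigr)=O(N^{-2}).
\]
Almost surely, therefore, $\bigcup_{n>N}(\xi_n+g_n)$ covers at least half the length of every vertical circle, for all large $N$. The same is then true of $E$, and $\pi_VE=[0,1)$. We do not know the weakest decay assumption under which (b) holds.
\end{remark}

\section{Generalizations}\label{sec:general}

We now drop convexity and allow arbitrary open generating sets. For $k=d$ the next theorem belongs with the results of \cite{FJJS,EB}, and we claim no novelty in that case.

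\begin{theorem}\label{thm:open}
Let the sets $g_n$ be open and let $h$ be a gauge.
\begin{enumerate}[\upshape(a)]
\item Each fixed $V\in\G_{d,k}$ almost surely obeys the zero-full law for $h$.
\item Suppose that $h(\rho_n)=O(n^{-\alpha})$ for some $\alpha>0$. Suppose also that $g_n$ is a union of open balls of radius $\delta_n$, where $\log(1/\delta_n)=O(n^\gamma)$ for every $\gamma>0$. Then almost surely every $V\in\G_{d,k}$ obeys the zero-full law for $h$.
\end{enumerate}
\end{theorem}

The following lemma replaces the neighbourhoods of ellipsoids used in Section \ref{sec:main}.

\begin{lemma}\label{lem:halo}
Let $K\subset B(0,\tau)\subset\R^k$ be open, with $\tau\le1$. There is a Borel set $S(K)\subset B(0,Ch(\tau)^{1/k})$ with $|S(K)|\ge c\,\Hc(K)$ such that each $y\in S(K)$ satisfies $\Hc(K\cap B(y,r))\ge cr^k$ for some $r>0$. The constants depend only on $k$.
\end{lemma}

\begin{proof}
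Let $c_0=\min\{1,1/\omega_k\}$. Every dyadic cube $D$ of side at most $1$ has $\Hc(D)\ge c_0|D|$. Let $S(K)$ be the union of all dyadic cubes $D$ with $\Hc(K\cap D)\ge c_0|D|$. The last assertion holds with $r=2\sqrt k\,\ell(D)$. These cubes meet $K$ and satisfy $c_0|D|\le h(\tau)$. As $\tau\le h(\tau)^{1/k}$, this gives the stated inclusion. Since $K$ is open, the maximal cubes of this kind cover $K$. The parent $\widehat D$ of a maximal cube $D$ satisfies $\Hc(K\cap\widehat D)<2^kc_0|D|$. Summing over the maximal cubes gives $\Hc(K)\le2^kc_0|S(K)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
(a) Suppose that $\sum_n\Hc(\pi g_n)=\infty$, and put $S_n=S(\pi g_n)$. Let $(z,s)$ be admissible and let $y\in\pi B(z,s)$. The events
\[
\{\xi_n\in B(z,4s),\ y\in\pi\xi_n+S_n\}
\]
are independent. By \eqref{eq:kappa}, their probabilities are at least $\kappa|S_n|$ for large $n$, and $\sum_n|S_n|=\infty$. By the Borel--Cantelli lemma and Fubini's theorem, almost surely infinitely many of these events occur for almost every $y\in\pi B(z,s)$. By Lemma \ref{lem:halo}, Proposition \ref{prop:transfer} applies with $U_n=g_n$.

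(b) Write $g_n=K_n+B(0,\delta_n)$, and put $g_n'=K_n+B(0,\delta_n/2)$. Apply Proposition \ref{prop:BC} with
\[
\Theta=\Pi,\qquad S_n(\pi)=S(\pi g_n'),\qquad\epsilon_n=\delta_n/(2\sqrt d+2).
\]
This is possible because $|S_n(\pi)|\le Ch(\tau_n)\le Cn^{-\alpha}$. The choice of $\epsilon_n$ gives
\[
\pi_n(\xi_n+g_n')\subset\pi(\xi_n+g_n),\qquad\pi g_n\subset\pi_nK_n+B(0,2\delta_n).
\]
By the second inclusion, $\pi g_n$ is covered by a bounded number of translates of $\pi_ng_n'$. Hence $|S_n(\pi_n)|\ge c\,\Hc(\pi g_n)$. By the first inclusion and Lemma \ref{lem:halo}, every $y\in\pi_n\xi_n+S_n(\pi_n)$ satisfies
\[
\Hc\bigl(\pi(\xi_n+g_n)\cap B(y,r)\bigr)\ge cr^k\quad\text{for some }r>0.
\]
So, almost surely, Proposition \ref{prop:transfer} applies to every $\pi$ with $\sum_n\Hc(\pi g_n)=\infty$.
\end{proof}

For general open sets the law can fail for some directions, and so can the dimension formula of Corollary \ref{cor:dim}. In particular, the planar result for connected open sets does not extend to disconnected ones.

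\begin{theorem}\label{thm:example}
There are open sets $g_n\subset\R^2$ with $\diam g_n\to0$ such that
\[
\sum_{n=1}^\infty|\pi_Vg_n|=\infty\qquad\text{for every }V\in\G_{2,1},
\]
and yet, for every sequence $(\xi_n)$, we have $\dimH\pi_VE=0$ for a dense set of $V\in\G_{2,1}$.
\end{theorem}

We regard $\G_{2,1}$ as a circle of length $1$. The construction uses a simple form of the classical Venetian blind, as in Falconer's sets with prescribed projections \cite{F86}.

\begin{lemma}\label{lem:blind}
Let $\mathcal K$ be a compact family of affine lines, and let $U\subset\R^2$ be a bounded open set that meets all of them. Let $\mathcal V\subset\G_{2,1}$ be a finite set, none of whose members is orthogonal to a line of $\mathcal K$. Given $t,\epsilon>0$, there are $\eta>0$ and an open set $P\subset U$ such that $P$ meets every line of $\mathcal K$, and $\HH^t_\infty(\pi_VP)<\epsilon$ whenever $\dist(V,\mathcal V)\le\eta$.
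\end{lemma}

\begin{proof}
We may treat the members of $\mathcal V$ one after another, each time replacing $U$ by the set just obtained. So let $\mathcal V=\{V_0\}$. Each line of $\mathcal K$ crosses transversally some open segment that lies in $U$ and is orthogonal to $V_0$. All nearby lines cross the same segment. By compactness, finitely many such segments, say $q$, meet all the lines of $\mathcal K$. Let $P$ be the intersection of $U$ with the open $\eta$-neighbourhood of these segments. If $\dist(V,V_0)\le\eta$, then $\pi_VP$ is covered by $q$ intervals of length $C\eta$. Take $\eta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We define the sets in finite blocks $\mathcal N_j$ of consecutive indices, for $j\ge3$, together with numbers $\eta_j>0$. Put $\eta_2=1$, and suppose that $\eta_{j-1}$ is given.

Choose $\delta\in(0,1/j)$ with $(j+3)^2(2\delta)^{1/j}\le2^{-j}$. Let $\mathcal N_j$ consist of the next $\lceil1/\delta\rceil$ indices. Let $Y$ be a finite $\delta$-dense subset of $[0,1/j]^2$, and let $p$ be the number of elements of $Y^{\mathcal N_j}$. Take equally spaced points $V_1,\dots,V_q\in\G_{2,1}$, where $q\ge2$ is a multiple of $p$ so large that every arc of length $\eta_{j-1}/2$ contains $p$ consecutive points $V_i$. Assign to each $V_i$ a vector $(a_{n,i})_{n\in\mathcal N_j}$, running through $Y^{\mathcal N_j}$ with period $p$.

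For $n\in\mathcal N_j$ and $1\le i\le q$, let $\mathcal K$ be the family of lines that meet $\overline B(a_{n,i},\delta/2)$ and are orthogonal to some $V$ with $\dist(V,V_i)\le1/(2q)$. Apply Lemma \ref{lem:blind} to this family, with
\[
U=B(a_{n,i},\delta),\qquad\mathcal V=\{V_l:l\ne i\},\qquad t=\frac1j,\qquad\epsilon=\frac{2^{-j}}{q\,\#\mathcal N_j}.
\]
Call the resulting set $P_{n,i}$, and put $g_n=\bigcup_{i=1}^qP_{n,i}$. Let $\eta_j\le\eta_{j-1}/2$ be smaller than all the numbers $\eta$ given by the lemma.

We have $g_n\subset[-1/j,2/j]^2\subset B(0,1)$, so the diameters tend to zero and \eqref{eq:sandwich} holds. Every $V$ is within distance $1/(2q)$ of some $V_i$, and then $\pi_Vg_n$ contains an interval of length $\delta$. Thus $\sum_{n\in\mathcal N_j}|\pi_Vg_n|\ge1$ for all $V$ and $j$.

Now let $(\xi_n)$ be arbitrary. For $n\in\mathcal N_j$, choose $a_n\in Y$ such that $\xi_n+a_n$ is within distance $\delta$ of the lattice $j^{-1}\Z^2$. Call $V_i$ \emph{$j$-good} if $a_{n,i}=a_n$ for all $n\in\mathcal N_j$. Every arc of length $\eta_{j-1}/2$ contains a $j$-good point. Let $V_i$ be $j$-good, let $\dist(V,V_i)\le\eta_j$, and put
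\[
E_j=[0,1)^2\cap\bigcup_{n\in\mathcal N_j}(\xi_n+g_n+\Gamma).
\]
The part of $E_j$ that comes from the sets $P_{n,i}$ is covered by $(j+3)^2$ discs of radius $2\delta$ centred at lattice points. The rest is covered by at most $9q\,\#\mathcal N_j$ translates of sets $P_{n,l}$ with $l\ne i$. Therefore
\begin{equation}\label{eq:small}
\HH^{1/j}_\infty(\pi_VE_j)\le(j+3)^2(2\delta)^{1/j}+9\cdot2^{-j}\le10\cdot2^{-j}.
\end{equation}

The closed arc of radius $\eta_j$ about a $j$-good point contains the closed arc of radius $\eta_{j+1}$ about some $(j+1)$-good point. Any given arc of $\G_{2,1}$ thus contains a nested sequence of such arcs, and hence a point $V$ that satisfies \eqref{eq:small} for all large $j$. Fix $t>0$. For large $j$, the covers that give \eqref{eq:small} use radii less than $1$, so also $\HH^t_\infty(\pi_VE_j)\le10\cdot2^{-j}$. Since $E\subset\limsup_jE_j$, it follows that $\HH^t(\pi_VE)=0$. As $t>0$ was arbitrary, $\dimH\pi_VE=0$.
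\end{proof}

\end{document}
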